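\documentclass[aps,preprint,amsmath,amssymb,amsfonts]{revtex4}

\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Relativistic Rindler Hydrodynamics Beyond Second Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the relativistic fluid dual to a $(d+2)$-dimensional Ricci flat geometry with a Rindler horizon. The fluid lives on a timelike wall with an arbitrary intrinsic metric. We show that its stress tensor is determined to all orders in derivatives by an exact hierarchy of relaxation equations on the wall, with no radial integration. The variables of the hierarchy are the null derivatives of one component of the Weyl tensor. The $m$-th of them is of order $m+3$ in gradients, so dropping it leaves the stress tensor exact through order $m+2$. The lowest truncation is the Petrov type I condition. We obtain the complete nonlinear stress tensor at third and fourth order in every dimension, as well as the bulk metric and the entropy current at third order. The entropy production is a sum of squares at every order.
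\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The fluid/gravity correspondence relates slowly varying horizons to flows of a viscous fluid in one dimension less. It was first formulated for black branes with a negative cosmological constant \cite{BHMR}, and it has a counterpart in vacuum gravity. One places a timelike wall outside a Rindler horizon, fixes the metric on the wall and requires the future horizon to be regular. The Brown-York tensor of the wall is then the stress tensor of a fluid whose equilibrium energy density vanishes \cite{BKLS,CMST1}.

The relativistic form of this fluid was constructed by Eling, Meyer and Oz \cite{EMO} and by Comp\`ere, McFadden, Skenderis and Taylor \cite{CMST2}. They gave an algorithm valid at any order, and used it to compute the metric, the stress tensor and the entropy current to second order in derivatives. Meyer and Oz \cite{MO} extended these results to a curved wall, and the flat results were recovered from AdS black branes in \cite{CCGS}. Some terms with more derivatives are known from the non-relativistic expansion \cite{CMST1} and from linear perturbation theory \cite{MR}. To our knowledge, the full nonlinear theory has not been computed past second order. The algorithm requires the bulk Ricci tensor of the previous approximation, and this quickly becomes unwieldy.

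Lysov and Strominger \cite{LS} proposed a shortcut, in which horizon regularity is replaced by the Petrov type I condition on the wall. Cai, Yang and Zhang \cite{CYZ} showed that this reproduces the relativistic stress tensor through second order. The condition fails in the non-relativistic expansion \cite{CLYZ,CYZ}, which indicates that it fails at third order in gradients. The nonlinear relativistic violation was not determined, since no third order solution was available.

In this paper we show that the Petrov condition is the first of a sequence of closures which together give the fluid to all orders. Let $\Psi_0$ be the Weyl component that the Petrov condition sets to zero, and let $\Psi_m$ be its $m$-th derivative along the ingoing null geodesics. We derive exact equations on the wall in which $\Psi_m$ relaxes at a rate proportional to $m+2$ and couples to $\Psi_{m+1}$, much like the dissipative variables of Israel-Stewart theory \cite{IS}. We then prove that $\Psi_m=O(\partial^{m+3})$. Each order of the stress tensor therefore follows from finitely many differentiations and divisions. We carry this out at third and fourth order, for any $d$ and any wall metric. As in \cite{EMO,CMST2}, all statements about the fluid concern formal series in derivatives.

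Several ingredients have precedents. Null components of the Bianchi identity in higher dimensions were worked out in \cite{DPPR}. Recursions for transverse derivatives at a non-degenerate horizon go back to Moncrief \cite{Moncrief}. In AdS, transport coefficients have been found without the bulk metric by integrating radial flow equations \cite{KM}.

The paper is organized as follows. Section II sets up the geometry of the wall and describes two exact solutions. In Section III we derive the hierarchy, prove the order estimate and compute the stress tensor and the metric. Section IV treats the entropy current, and Section V contains a discussion. The component calculations are in the appendices.

\section{Ricci flat geometries and wall data}

Consider a Ricci flat metric in $d+2$ dimensions, $d\geq2$, with curvature $C_{ABCD}$. We use $[\nabla_A,\nabla_B]v_C=C_{ABCD}v^D$ and $16\pi G=1$. The wall has metric $\gamma_{\mu\nu}$, curvature $\R_{\mu\nu\rho\sigma}$, outward unit normal $N$ and extrinsic curvature $K_{\mu\nu}=\nabla_\mu N_\nu$. Its Brown-York tensor is $T_{\mu\nu}=2(K\gamma_{\mu\nu}-K_{\mu\nu})$.

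As in \cite{EMO}, the velocity $u^\mu$ is the unit timelike eigenvector of $T_{\mu\nu}$, and $P_{\mu\nu}=\gamma_{\mu\nu}+u_\mu u_\nu$. We define the pressure by $p=T^\mu{}_\mu/d=2K$. This will turn out to agree with the definition of \cite{EMO,CMST2} through second order. Then
\begin{align}
K_{\mu\nu}=-\kappa u_\mu u_\nu+B_{\mu\nu},\qquad
T_{\mu\nu}=pP_{\mu\nu}-2\beta\,u_\mu u_\nu-2B_{\mu\nu}, \label{T}
\end{align}
where $B$ is transverse to $u$, $\beta=\tr B$ and $\kappa=p/2-\beta$. The energy density is $\rho=-2\beta$.

The indices $i,j,b,c,f$ refer to an orthonormal frame $e_i$ orthogonal to $u$ and $N$, and are summed when repeated. A vector written in place of an index denotes contraction. Transverse tensors of rank two are multiplied as matrices, with $B\cdot S=B_{ij}S_{ij}$ and $|B|^2=B\cdot B$. We write $D_i$ and a dot for the covariant derivatives of the wall along $e_i$ and $u$, with all indices projected transversally. The velocity gradient is
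\begin{align}
U_{ij}=\nabla_iu_j=\K_{ij}+\Omega_{ij},\qquad \theta=\tr\K,\qquad a_i=\nabla_uu_i,
\end{align}
with $\K$ symmetric and $\Omega$ antisymmetric. We also set $\lambda=\dot p/p$, $E_{ij}=\R_{uiuj}$, and let $\R^\perp$ be the transverse part of the Ricci tensor of the wall. The Hamiltonian and momentum constraints read
\begin{align}
p\beta&=\R+|B|^2+\beta^2, \label{ham}\\
\kappa\theta&=B\cdot\K+\dot\beta,\qquad
\half p\,(a_i+D_i\ln p)=(D_c+a_c)B_{ci}+\beta a_i. \label{mom}
\end{align}

Introduce the null vectors $k=N-u$ and $\ell=N+u$, and the tensors
\begin{align}
S=B-\K,\qquad X=B-U=S-\Omega,\qquad Y=B+U.
\end{align}
The inverse bulk metric is
\begin{align}
g^{-1}=\half(k\ell+\ell k)+e_ce_c=kk+ku+uk+e_ce_c. \label{ginv}
\end{align}
The bulk derivatives of the frame along the wall follow from (\ref{T}). Apart from the rotation of the $e_i$, which is included in $D_i$ and the dot, they are
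\begin{align}
\nabla_uk&=-\kappa k-a_ce_c, & \nabla_uu&=\kappa(u+k)+a_ce_c, & \nabla_ue_i&=a_iu,\nonumber\\
\nabla_ik&=X_{ic}e_c, & \nabla_iu&=U_{ic}e_c, & \nabla_ie_j&=-X_{ij}u-B_{ij}k. \label{conn}
\end{align}
The variables of the hierarchy are the symmetric traceless tensors on the wall
\begin{align}
(\Psi_m)_{ij}=k^{A_1}\cdots k^{A_m}(\nabla_{A_1}\cdots\nabla_{A_m}C)_{kikj},\qquad \Psi\equiv\Psi_0 .
\end{align}
The Petrov type I condition is $\Psi=0$. If the frame is parallel transported along the geodesics tangent to $k$, the $\Psi_m$ are the Taylor coefficients of $C_{kikj}$ in the affine parameter.

\subsection{The equilibrium state: Rindler geometry}

For constant $p$ and $u^\mu$ and flat $\gamma_{\mu\nu}$, the metric
\begin{align}
g^{(0)}=-2p\,u_\mu dx^\mu dr+\left[\gamma_{\mu\nu}-p^2(r-r_c)u_\mu u_\nu\right]dx^\mu dx^\nu \label{seed}
\end{align}
is flat. The wall is at $r=r_c$ and the horizon is at $r_0=r_c-p^{-2}$. On the wall $k=p^{-1}\partial_r$, $B=0$ and $\kappa=p/2$.

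\subsection{Uniform vorticity: Taub-NUT geometry}

We will also need the Taub-NUT metrics over flat two-planes, which are Ricci flat for independent parameters $\omega_\alpha$ \cite{MS}:
\begin{align}
g&=2\sigma\,dz-h_0\,\sigma^2+\sum_\alpha h_\alpha\,(dx_\alpha^2+d\tilde x_\alpha^2),\qquad
\sigma=dt+2\sum_\alpha\omega_\alpha x_\alpha d\tilde x_\alpha,\nonumber\\
h_\alpha&=1+\omega_\alpha^2z^2,\qquad h_0=\frac{p_0^2\,z}{\prod_\alpha h_\alpha}. \label{nut}
\end{align}
For odd $d$ we add one flat direction. The horizon is at $z=0$, and we put the wall at $z=1$. Then $u\propto\partial_t$ and $k\propto\partial_z$. To leading order in $\omega_\alpha$, the pressure is $p_0$ and $\Omega$ has eigenvalues $\pm ip_0\omega_\alpha$. Hence $p$ and $\Omega$ can be chosen at will. Each order of (\ref{nut}) in $\omega_\alpha$ is polynomial in $z$.

The optical matrix $\mathcal X$ of the affine congruence $\partial_z$ is block diagonal, with eigenvalues
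\begin{align}
\frac{\omega_\alpha^2z\pm i\omega_\alpha}{h_\alpha}=\frac1{z\mp i/\omega_\alpha}.
\end{align}
Thus $\mathcal X'+\mathcal X^2=0$, and the Sachs equation gives $C_{kikj}=0$ throughout the bulk. All the $\Psi_m$ vanish on this family.

\section{The Rindler/Fluid Correspondence to All Orders}

\subsection{Setup of the expansion}

Let $p$, $u^\mu$ and $\gamma_{\mu\nu}$ in (\ref{seed}) vary slowly. Orders are counted by a parameter that multiplies each derivative along the wall, and the fluid variables obey (\ref{mom}). In particular, $\theta$ and $a_i+D_i\ln p$ are of second order.

We recall the construction of \cite{EMO,CMST2,MO}. One keeps $g_{rr}=0$ and $g_{r\mu}=-pu_\mu$, so the lines of constant $x^\mu$ are null geodesics with affine tangent $k=p^{-1}\partial_r$. At order $n$, let $\hat R^{(n)}_{AB}$ be the Ricci tensor of the previous approximation. The transverse correction which is regular at the horizon and vanishes on the wall is
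\begin{align}
\delta g^{(n)}_{ij}=2\int_{r_c}^r\frac{dr'}{r'-r_0}\int_{r_0}^{r'}\hat R^{(n)}_{ij}\,dr''. \label{quad}
\end{align}
The other components are double integrals of $\hat R^{(n)}_{AB}$ with polynomial coefficients, plus terms linear in $r$ that are fixed by the definitions of $u$ and $p$.

We need only one consequence of these formulas. The metric (\ref{seed}) and its inverse are polynomial in $r$. If all orders below $n$ are polynomial, so is $\hat R^{(n)}_{AB}$. The inner integral in (\ref{quad}) is then divisible by $r'-r_0$, so order $n$ is polynomial as well. The zeroth order connection along $\partial_r$ is nilpotent, its only component being $\Gamma^r{}_{\mu r}$. A parallel frame is therefore polynomial at each order too. It follows that
\begin{align}
\text{at each order, only finitely many of the $\Psi_m$ are nonzero.} \label{finite}
\end{align}
This is the only way in which horizon regularity will enter.

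\subsection{The relaxation hierarchy}

The equations of this subsection are exact. The Gauss-Codazzi equations express $\Psi$ through wall data (Appendix A), and the result can be written as
\begin{align}
2\dot S+(p-\beta)S+[\Omega,S]-S^2+\beta\K&=M+\Psi, \label{Seq}\\
M&\equiv\R^\perp-E-2\dot\K-\K^2-[\Omega,\K].\nonumber
\end{align}
For a flat wall and $\Psi=0$, this is the Petrov equation studied in \cite{LS,CYZ}. We will also use the curvature components
\begin{align}
\Phi_{ijc}&\equiv C_{ijck}=D_iX_{jc}-D_jX_{ic}+2\Omega_{ij}a_c,\nonumber\\
A_{ij}&\equiv\half C_{ijuN}=\left(\kappa\Omega-\half\{\Omega,B\}-\half[\K,B]\right)_{ij},\nonumber\\
W_{ijbc}&\equiv C_{ijbc}=\R_{ijbc}-B_{ib}B_{jc}+B_{ic}B_{jb}. \label{comps}
\end{align}
From them we form $\Phi_j=\Phi_{cjc}$, $w_{ij}=W_{cicj}$ and
\begin{align}
\Lambda_{cij}=\Phi_{c(ij)}+\delta_{c(i}\Phi_{j)}. \label{Lambda}
\end{align}
For a symmetric matrix $G$ we define
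\begin{align}
\LL(G)&=3[G,A]+\WW(G),\nonumber\\
\WW(G)_{ij}&=G_{bc}W_{bicj}-\half\left(\{G,w\}+G\,\tr w-w\,\tr G\right)_{ij}.
\end{align}

We claim that for every $m\geq0$
\begin{align}
2\dot\Psi_m+2(m+2)\kappa\,\Psi_m+\Psi_{m+1}=\Sigma_m, \label{hier}
\end{align}
where $\Sigma_m$ is a polynomial in $\kappa$, $a$, $U$, $B$, the wall curvature, $\Psi_0,\dots,\Psi_m$ and their derivatives along the wall. For $m=0$ this follows from the Bianchi identity, and Appendix A gives
\begin{align}
\Sigma_0=(D_c+4a_c)\Lambda_{cij}+\LL(S)-\half(\beta+\theta)\Psi-\half[\Omega,\Psi]. \label{Sigma0}
\end{align}

For $m\geq1$ we use the wave equation obeyed by the vacuum curvature,
\begin{align}
\Box C_{ABCD}&=-Q_{ABCD},\nonumber\\
Q_{ABCD}&=C_{AB}{}^{EF}C_{CDEF}+2C_{AECF}C_B{}^E{}_D{}^F-2C_{AEDF}C_B{}^E{}_C{}^F. \label{wave}
\end{align}
Differentiating and commuting derivatives shows that $\Box\nabla^{m-1}C$ is a sum of products $\nabla^jC\,\nabla^{m-1-j}C$, each with two contractions. We evaluate this identity on $(k,\dots,k;k,e_i,k,e_j)$. By (\ref{ginv}),
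\begin{align}
\Box=\nabla_k\nabla_k+2\nabla_u\nabla_k+\nabla_c\nabla_c+[\nabla_k,\nabla_u],
\end{align}
where the frame vectors stand outside the derivatives. The first term gives $\Psi_{m+1}$. In the second, each of the $m+2$ vectors $k$ contributes $\kappa\Psi_m$ by (\ref{conn}). This produces the left hand side of (\ref{hier}). The remaining terms, which make up $\Sigma_m$, are of three kinds:
\begin{enumerate}
\item[(a)] $D_c$ acting on a component of $\nabla^mC$;
\item[(b)] $a$, $X$ or $B$ multiplying a component of $\nabla^mC$;
\item[(c)] a product of two components of $\nabla^jC$ with $j<m$.
\end{enumerate}
Appendix B gives $\Sigma_1$ explicitly.

It remains to express each component of $\nabla^jC$ in the frame $(k,u,e_i)$ through wall data and $\Psi_0,\dots,\Psi_j$. For $j=0$, the Gauss-Codazzi equations do this. For $j\geq1$ we use induction and the following three steps.

(i) Suppose that one derivative is tangent to the wall. We move it to the outermost position, at the cost of products of lower derivatives of $C$. Equation (\ref{conn}) then gives the component in terms of components of $\nabla^{j-1}C$ and their derivatives along the wall.

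(ii) Suppose that all derivatives are along $k$, and that one antisymmetric pair of slots holds tangent vectors $v,v'$. The Bianchi identity $\nabla_kC_{vv'\cdot\cdot}=\nabla_vC_{kv'\cdot\cdot}-\nabla_{v'}C_{kv\cdot\cdot}$ leads back to (i).

(iii) The remaining components are $\nabla_k^jC_{kvkv'}$. If $v'=u$, tracelessness gives $C_{kvku}=C_{cvck}$, which leads back to (ii), and likewise if $v=u$. Otherwise the component is $\Psi_j$.

This establishes (\ref{hier}).

\subsection{Truncation of the hierarchy}

We now prove that on the hydrodynamic solution
\begin{align}
\Psi_m=O(\partial^{m+3}),\qquad m\geq0. \label{main}
\end{align}

Assign weight $1$ to $k$, weight $\half$ to $e_i$ and weight $0$ to $u$. The weight of a component of $\nabla^jC$ is defined as the total weight of its slots minus one, so $\Psi_m$ has weight $m+2$. We first show that the order of a component is at least its weight. This property is preserved by every operation used in the previous subsection, for the following reasons.
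\begin{itemize}
\item The identities in (ii) and (iii) relate components of equal weight.
\item Every term in the second form of (\ref{ginv}) has weight at least one. This compensates for the extra $-1$ in a contracted product of two curvatures.
\item $D_i$ and the dot raise the order by one, which exceeds the weights of $e_i$ and $u$.
\item In each term of (\ref{conn}), the order of the coefficient plus the weight of the vector on the right is at least the weight of the two vectors on the left. Equality is possible only in terms with coefficient $\kappa$ or $X$.
\end{itemize}
The components of $C$ other than $\Psi$ have the property. Those of weight $\tfrac32$ are $\Phi_{ijc}$ and $\Phi_j$, which are of second order by (\ref{comps}). The others have weight at most one, and all curvature vanishes at zeroth order.

Suppose that the property holds for all terms of order less than $n$. This is trivially true for $n=1$. By (a)--(c) and (\ref{Sigma0}), the order $n$ parts of $\Sigma_m$ and $\dot\Psi_m$ involve only curvature terms of lower order. They therefore vanish if $n<m+2$. The order $n$ part of (\ref{hier}) is then
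\begin{align}
(m+2)\,p\,\Psi_m^{(n)}+\Psi_{m+1}^{(n)}=0\qquad\text{for all } m>n-2 .
\end{align}
By (\ref{finite}), all these $\Psi_m^{(n)}$ vanish. Steps (i)--(iii) extend the property at order $n$ to all other components, which completes the induction. Thus $\Psi_m=O(\partial^{m+2})$.

To gain the last order, consider the terms whose order equals their weight. Equations (\ref{ham}) and (\ref{Seq}) now show that $\beta$ and $S$ are of second order. Hence at leading order $\kappa=p/2$, $X=-\Omega$ and $A=p\Omega/2$. Apart from $\Psi$, the only components of $C$ whose order can equal their weight are those of weight one, and at first order they are multiples of $A$. By the list above, equality survives only under algebraic operations involving $\kappa$, $X$ and other such terms. At order $m+2$, Eq.~(\ref{hier}) reads $(m+2)p\Psi_m^{(m+2)}=\Sigma_m^{(m+2)}$. Induction on $m$ then shows that $\Psi_m^{(m+2)}$ is a universal polynomial in $\Omega$ and $p^{\pm1}$, with no derivatives and no wall curvature.

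The same reasoning applies to the metrics (\ref{nut}), expanded in $\omega_\alpha$. There $p$ and $\Omega$ are arbitrary and $\Psi_m=0$. The polynomial therefore vanishes identically, and (\ref{main}) follows.

We can now state the all-order solution. Given the lower orders, start from $\Psi_{n-2}^{(n)}=0$ and compute
\begin{align}
\Psi_m^{(n)}=\frac1{(m+2)p}\left[\Sigma_m-2\dot\Psi_m+2(m+2)\beta\Psi_m-\Psi_{m+1}\right]^{(n)},\qquad m=n-3,\dots,0. \label{rec}
\end{align}
Then (\ref{Seq}) gives $S^{(n)}$ and (\ref{ham}) gives $\beta^{(n)}$. Setting $\Psi_m=0$ and discarding the equations of level $m$ and above leaves this recursion unchanged through order $m+2$. The case $m=0$ explains the success of the Petrov condition at second order. No step produces a factor of $d$, and the only divisions are by integer multiples of $p$. The order $n$ stress tensor is thus $p^{1-n}$ times a polynomial in gradients, with rational coefficients that do not depend on $d$.

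\subsection{The stress tensor and the bulk metric}

From here on, $S^{(n)}$, $\beta^{(n)}$ and $\Psi^{(n)}$ denote the displayed expressions, evaluated on the full $u^\mu$ and $p$. The result will be
\begin{align}
T_{\mu\nu}=pP_{\mu\nu}-2\K_{\mu\nu}-2\sum_{n=2}^4\left(\beta^{(n)}u_\mu u_\nu+S^{(n)}_{\mu\nu}\right)+O(\partial^5). \label{Tfinal}
\end{align}
Equations (\ref{Seq}) and (\ref{ham}) give at once
\begin{align}
S^{(2)}=\frac Mp,\qquad \beta^{(2)}=\frac{\R+|\K|^2}{p}. \label{second}
\end{align}
To compare with earlier work, put $\alpha_i=a_i+D_i\ln p=\frac2p(D_c+a_c)\K_{ci}+O(\partial^3)$, and eliminate $\dot\K$ using (\ref{kin}). Then
\begin{align}
-2M={}&-2\K^2+2[\Omega,\K]-4\Omega^2-4\nabla_i\nabla_j\ln p-4\lambda\K+4D_i\ln p\,D_j\ln p-2\R^\perp-2E\nonumber\\
&+4(D+2a)_{(i}\alpha_{j)}+O(\partial^4).
\end{align}
The first line reproduces the six transport coefficients of \cite{EMO,CMST2} and the curvature terms of \cite{MO}. The second line must be included at third order if one uses their basis.

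\subsubsection{The third viscous order}

Split $\Phi=\Phi^\Omega+\Phi^S$, where $\Phi^S_{ijc}=D_iS_{jc}-D_jS_{ic}$, and split $\Lambda$ in the same way. Appendix C proves the exact identity
\begin{align}
(D_c+4a_c)\Lambda^\Omega_{cij}=2\,\Xi+\half[M,\Omega]-\theta\left(\Omega^2+\half[\K,\Omega]\right), \label{vort}
\end{align}
in which
\begin{align}
\Xi&=(D+3a)_{(i}V_{j)}+\{\K,\Omega^2\}+2\Omega\K\Omega+\half|\Omega|^2\K-2\{F,\Omega\},\nonumber\\
V_j&=(D_c+3a_c)\Omega_{cj},\qquad F_{ij}=D_{[i}a_{j]}=-\lambda\Omega_{ij}+O(\partial^3). \label{Xi}
\end{align}
At third order, $\Sigma_0$ consists of $2\Xi+\half[M,\Omega]$ and of the term $\tfrac32[M,\Omega]$ from $\LL(S)$. The violation of the Petrov condition is therefore
\begin{align}
\Psi^{(3)}=\frac1p\left(\Xi+[M,\Omega]\right). \label{Psi3}
\end{align}
Substituting in (\ref{Seq}) and (\ref{ham}), we obtain for an arbitrary wall
\begin{align}
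S^{(3)}&=\frac1{p^2}\left(\Xi-2\dot M-2[\Omega,M]+2\lambda M-(\R+|\K|^2)\K\right),\nonumber\\
\beta^{(3)}&=\frac{2\,\K\cdot M}{p^2}. \label{third}
\end{align}
On a flat wall we can expand this using $\dot\Omega=-\{\K,\Omega\}-\lambda\Omega+O(\partial^3)$. Up to terms of fourth order, the transverse stress $\Pi^{(3)}=-2S^{(3)}$ and the energy density are
\begin{align}
p^2\,\Pi^{(3)}={}&-8\ddot\K-4\{\K,\dot\K\}-12[\Omega,\dot\K]+8\lambda\dot\K+4\lambda\K^2+8\lambda[\Omega,\K]-8\lambda\Omega^2\nonumber\\
&-6\{\K,\Omega^2\}+4\,\Omega\K\Omega+\left(2|\K|^2-|\Omega|^2\right)\K-2(D+3a)_{(i}V_{j)},\nonumber\\
p^2\rho^{(3)}={}&8\,\K\cdot\dot\K+4\,\tr\K^3 .
\end{align}

\subsubsection{The fourth viscous order}

We now need the leading term of $\Psi_1$. By (\ref{main}), both $\dot\Psi_1$ and $\Psi_2$ are of fifth order, so $3p\Psi_1^{(4)}=\Sigma_1^{(4)}$. In the formula of Appendix B we insert
\begin{align}
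X^TX=-\Omega^2+[\Omega,S]+S^2,\qquad A=\half p\,\Omega-\half\{\Omega,\K\}+O(\partial^3).
\end{align}
This gives
\begin{align}
-3p\,\Psi_1^{(4)}={}&(D_c+6a_c)H_{cij}-4a_cH_{(ij)c}+4a_{(i}H_{|c|j)c}-2\Omega_{bc}D_b\Lambda_{cij}\nonumber\\
&+\Phi_{bci}\Phi_{bcj}-2\Phi_{ibc}\Phi_{jcb}-6\Phi_c\Lambda_{cij}\nonumber\\
&+4p[\Psi^{(3)},\Omega]+3[[\Omega,M],\Omega]+3[\Omega^2,\{\Omega,\K\}]-2\WW(\Omega^2). \label{Psi14}
\end{align}
In this equation $\Phi=\Phi^\Omega$, $\Lambda=\Lambda^\Omega$ and $H_{cij}=-2\Omega_{cb}\Lambda^\Omega_{bij}$. Here and in the next equation, $\WW$ is evaluated with $B$ replaced by $\K$ in (\ref{comps}).

The fourth order part of (\ref{hier}) at $m=0$ is
\begin{align}
2p\,\Psi^{(4)}={}&-\Psi_1^{(4)}-2\dot\Psi^{(3)}-\half[\Omega,\Psi^{(3)}]+(D_c+4a_c)\Lambda^S_{cij}-\theta\left(\Omega^2+\half[\K,\Omega]\right)\nonumber\\
&+\tfrac32p\,[S^{(3)},\Omega]-\tfrac32[S^{(2)},\{\Omega,\K\}]+\WW(S^{(2)}), \label{Psi4}
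\end{align}
where $\Lambda^S$ is evaluated on $S^{(2)}$. Finally, (\ref{Seq}) and (\ref{ham}) give
\begin{align}
p\,S^{(4)}&=\Psi^{(4)}-2\dot S^{(3)}-[\Omega,S^{(3)}]+(S^{(2)})^2+\beta^{(2)}S^{(2)}-\beta^{(3)}\K,\nonumber\\
p\,\beta^{(4)}&=2\,\K\cdot S^{(3)}+|S^{(2)}|^2+(\beta^{(2)})^2. \label{fourth}
\end{align}
Every quantity on the right hand sides has been given in terms of $u^\mu$, $p$ and $\gamma_{\mu\nu}$. Equations (\ref{second}), (\ref{third}) and (\ref{fourth}) complete the stress tensor (\ref{Tfinal}).

\subsubsection{The metric at third order}

Let $y=p(r-r_c)$, so that $k=\partial_y$. With $\tau=-u_\mu dx^\mu$ and the coframe $e^i$ of the wall, the metric is
\begin{align}
g=2\tau\,dy+g_{uu}\tau^2+2g_{ui}\,\tau e^i+g_{ij}e^ie^j .
\end{align}
Its coefficients are the scalar products of the Jacobi fields that start as $u$ and $e_i$. In a parallel frame we write these fields as $u+v_ce_c+\varphi k$ and $\mathcal A_{ic}e_c+\varphi_ik$. With $\zeta=C_{kuku}$, the Jacobi equation is
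\begin{align}
\mathcal A''=-\mathcal A\Psi,\quad \varphi_i''=-\mathcal A_{ic}\Phi_c,\quad v_i''=-\Phi_i-\Psi_{ic}v_c,\quad \varphi''=-\zeta-v_c\Phi_c .
\end{align}
By (\ref{conn}), the nonzero initial data are $\mathcal A=1$, $\mathcal A'=X$, $v'=-a$ and $\varphi'=-\kappa$.

On the wall, $\zeta=-\tr E-\kappa\beta$. Steps (ii) and (iii), with (\ref{Theta}) and (\ref{H}), give
\begin{align}
\Phi_i'&=-H_{cci}=-\tfrac32\Omega_{bc}\Phi_{bci}-\Omega_{ic}\Phi_c+O(\partial^4),\nonumber\\
\zeta'&=-\Theta_{cfcf}=-D_c\Phi_c-3\,\Omega\cdot A+O(\partial^4).
\end{align}
All further Taylor coefficients of $\Psi$, $\Phi_i$ and $\zeta$ are $O(\partial^4)$. This follows from (\ref{main}) and the weights, except for $\zeta''$. That coefficient has weight three, and its third order part would be a scalar cubic in $\Omega$, which vanishes. Integrating and using (\ref{Psi3}), we find up to $O(\partial^4)$
\begin{align}
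g_{ij}&=\left(1+2yS-y^2\Omega^2-y^2\,\Xi/p\right)_{ij},\nonumber\\
g_{ui}&=-ya_i-y^2(\Phi_i+X_{ic}a_c)+y^3\left(\half\Omega_{bc}\Phi_{bci}+\Omega_{ic}\Phi_c\right),\nonumber\\
g_{uu}&=-1-2\kappa y+y^2(a_ca_c-\zeta)+y^3\left(\Omega\cdot A+\tfrac13(D_c+4a_c)\Phi_c\right). \label{metric}
\end{align}
For a flat wall, the terms through second order are those of \cite{CMST2}.

\subsection{Comparison with known solutions}

\noindent(i) Consider a linear shear wave proportional to $e^{\kappa(\nu t+iqx)}$ on a flat wall. The hierarchy becomes
\begin{align}
2\kappa(\nu+1)B-\Psi_0&=2\kappa\K,\qquad 2\kappa(\nu+2)\Psi_0+\Psi_1=-\kappa^2q^2B,\nonumber\\
2\kappa(\nu+m+2)\Psi_m+\Psi_{m+1}&=\kappa^2q^2\Psi_{m-1}\qquad(m\geq1).
\end{align}
Its truncations are the convergents of the continued fraction for a ratio of Bessel functions,
\begin{align}
\frac B\K=\frac{2I_{\nu+1}(q)}{qI_\nu(q)}=1-\nu+\left(\nu^2-\frac{q^2}8\right)+\left(\frac{5\nu q^2}{16}-\nu^3\right)+\dots
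\end{align}
The terms shown agree with (\ref{second}), (\ref{third}) and (\ref{fourth}). Momentum conservation, $2\nu\K+q^2B=0$, then gives $I_\nu'(q)=0$. This is the Dirichlet condition for the ingoing solution $\varrho\,\partial_\varrho I_\nu(q\varrho)$ of the vector channel equation in \cite{MR}.

\noindent(ii) In the non-relativistic limit with $p=1$, Eq.~(\ref{Psi3}) reduces to $2\Psi=\partial^2\partial_{(i}v_{j)}$. This is the three-derivative term in Eq.~(5) of \cite{CYZ}.

\noindent(iii) The exact equations also hold without a horizon. Take the wall $z=1$ in the Kasner metric $dz^2-z^{2b_0}dt^2+\sum_iz^{2b_i}dx_i^2$, a family which includes the Taub geometry of \cite{EMO}. Here $\kappa=b_0$, $\beta=1-b_0$ and $S=\mathrm{diag}(b_i)$. Directly from the metric,
\begin{align}
\Psi=(1+b_0-S)S,\qquad \Psi_1=-2(1+b_0)\Psi,\qquad \Psi_2=6(1+b_0)^2\Psi .
\end{align}
One finds $\LL(S)=-\tfrac32\beta\Psi$. Both sides of (\ref{hier}) then equal $-2\beta\Psi$ for $m=0$, and $6\beta(1+b_0)\Psi$ for $m=1$.

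\section{The Entropy Current and Its Divergence}

We define the entropy current as in \cite{Area,EMO}, by carrying the area form of the horizon to the wall along the null geodesics. Let the horizon be $y=y_h(x)$, and set
\begin{align}
\eta_i=g_{ui}(y_h)+D_iy_h. \label{eta}
\end{align}
Its induced metric is $(g_{uu}+2\dot y_h)\tau^2+2\eta_i\tau e^i+g_{ij}e^ie^j$. This is degenerate when $g_{uu}+2\dot y_h=(g^{-1})^{ij}\eta_i\eta_j$, where $(g^{-1})^{ij}$ is the inverse of the matrix $g_{ij}$. The generator and the current are then
\begin{align}
\xi=u-(g^{-1})^{ij}\eta_je_i,\qquad J=4\pi\sqrt{\det g_{ij}}\;\xi .
\end{align}
Solving the degeneracy condition with (\ref{metric}), we find
\begin{align}
y_h=-\frac1p+\frac{2\lambda}{p^2}+\frac1{p^3}\left(a_ca_c-\half|\Omega|^2+\tr E-\tfrac32p\beta+4\dot\lambda-8\lambda^2\right)+O(\partial^3). \label{yh}
\end{align}
For a flat wall this is the horizon found in \cite{EMO}. The third order term of $y_h$ is not needed, because it enters $J$ only at fourth order. The first order terms in $\eta_i$ cancel, and $\tr\Xi=O(\partial^4)$ by (\ref{Psi3}). Hence
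\begin{align}
J=4\pi\left(1+y_h(\beta-\theta)+\half y_h^2|\Omega|^2\right)(u-\eta_ie_i)+O(\partial^4), \label{J}
\end{align}
with $\eta_i$ given by (\ref{metric}), (\ref{eta}) and (\ref{yh}). At leading order,
\begin{align}
\eta_i=\frac{\alpha_i}p+\frac{2(D_i+a_i)\lambda-V_i}{p^2},
\end{align}
and for a flat wall (\ref{J}) reduces at second order to the current of \cite{CMST2}.

This gives another check of (\ref{third}). In a stationary state $\xi$ points along the Killing vector, so $u=\xi-V/p^2$ at second order. Its shear is $\K=-(D+3a)_{(i}V_{j)}/p^2$, which cancels $S^{(3)}$. Thus $B=\K+S$ has no third order term, as time reversal requires.

We turn to the divergence of $J$. The surface gravity of $\xi$ is $\kappa_\xi=p/2+O(\partial^2)$. We can therefore solve $\chi\kappa_\xi+\xi\cdot\partial\chi=1$ order by order, with $\chi=2/p+4\lambda/p^2+\dots$. The generator $\chi\xi$ has unit surface gravity. Let $\vartheta_{ij}$ be its expansion tensor in an orthonormal frame, and let $\delta$ be the covariant derivative along it. The vacuum Raychaudhuri equation reads
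\begin{align}
(1-\delta)\,\tr\vartheta=\vartheta_{ij}\vartheta_{ij}.
\end{align}
On the product, $\delta$ acts as $\delta_1+\delta_2$, with one term for each factor. Since $1-\delta_1-\delta_2=(1-\delta_1)(1-\delta_2)-\delta_1\delta_2$, we have the identity of formal series
\begin{align}
\frac1{1-\delta_1-\delta_2}=\sum_{n\geq0}\frac{\delta_1^n}{(1-\delta_1)^{n+1}}\,\frac{\delta_2^n}{(1-\delta_2)^{n+1}} .
\end{align}
Therefore, to all orders,
\begin{align}
\nabla_\mu J^\mu=\frac{4\pi\sqrt{\det g_{ij}}}{\chi}\sum_{n\geq0}\left|\frac{\delta^n}{(1-\delta)^{n+1}}\,\vartheta\right|^2. \label{div}
\end{align}
Positivity is expected from the area theorem, and completions of the entropy production to squares were studied in general in \cite{SB}. Equation (\ref{div}) gives the squares explicitly. The $n$-th one starts at order $2n+2$. Since $\vartheta=\chi\K+O(\partial^3)$, the first is
\begin{align}
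\frac{8\pi}p\left|\K+\frac{2\dot\K+2[\Omega,\K]-\lambda\K}{p}+O(\partial^3)\right|^2 .
\end{align}
Through third order this agrees with the perfect square found in \cite{EMO}. A second square enters at fourth order.

\section{Discussion}

We have shown that the derivative expansion of the Rindler fluid is governed by relaxation equations on the wall itself. Horizon regularity selects the solution in which $\Psi_m$ is of order $m+3$. The Petrov type I condition discards the whole hierarchy and is exact through second order. Keeping $\Psi_0$ gives the third order, and keeping $\Psi_1$ as well gives the fourth. We computed both for an arbitrary wall in any dimension, together with the third order metric and entropy current.

The fourth order result is given in nested form, and we have not reduced it to a minimal basis of tensors. Nor have we addressed the convergence of the series, or the existence of exact metrics asymptotic to it. In the linear shear channel, the truncations of the hierarchy converge to the exact response away from its poles. It would be interesting to know whether the nonlinear truncations remain useful outside the hydrodynamic regime.

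The order estimate relied on the flatness of the equilibrium geometry. For black branes the Weyl tensor is nonzero already at zeroth order, and a different counting would be needed. Higher curvature gravity is a more direct extension, since Rindler space remains a solution there.

\appendix

\section{The Weyl Tensor and the Bianchi Identity}

The Gauss-Codazzi equations and Ricci flatness give
\begin{align}
C_{\mu\nu\rho\sigma}&=\R_{\mu\nu\rho\sigma}-K_{\mu\rho}K_{\nu\sigma}+K_{\mu\sigma}K_{\nu\rho},\nonumber\\
C_{\mu\nu\rho N}&=\nabla_\mu K_{\nu\rho}-\nabla_\nu K_{\mu\rho},\qquad C_{\mu N\nu N}=-\gamma^{\rho\sigma}C_{\mu\rho\nu\sigma}.
\end{align}
Inserting (\ref{T}), and using the Ricci identity for $u$ in the last entry, we find
\begin{align}
C_{iuju}&=E+\kappa B, & C_{iNjN}&=-\R^\perp+(\kappa+\beta)B-B^2,\nonumber\\
C_{iujN}&=\kappa U-UB-\dot B, & C_{ijuN}&=2\kappa\Omega-UB+BU^T,\nonumber\\
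C_{ijcN}&=D_iB_{jc}-D_jB_{ic}, & C_{ijcu}&=D_iU_{jc}-D_jU_{ic}-2\Omega_{ij}a_c .
\end{align}
These imply (\ref{comps}). Substituting them in $\Psi_{ij}=C_{iNjN}+C_{iuju}-C_{iujN}-C_{juiN}$ gives (\ref{Seq}).

With $Z=A-\half w$, the trace and cyclic identities give
\begin{align}
C_{k\ell ki}=2\Phi_i,\qquad C_{\ell ikj}=2Z_{ij},\qquad C_{ij\ell k}=4A_{ij},\qquad C_{k\ell k\ell}=4\,\tr Z .
\end{align}
We now differentiate along the wall using (\ref{conn}), in which $\nabla_ie_j=-\half X_{ij}\ell-\half Y_{ij}k$:
\begin{align}
\Theta_{bijc}\equiv(\nabla_bC)_{ijck}={}&D_b\Phi_{ijc}-X_{bi}Z_{jc}+X_{bj}Z_{ic}+2X_{bc}A_{ij}-X_{bf}W_{ijcf}\nonumber\\
&-\half Y_{bi}\Psi_{jc}+\half Y_{bj}\Psi_{ic}, \label{Theta}\\
H_{cij}\equiv(\nabla_cC)_{kikj}={}&D_c\Psi_{ij}+2X_{cb}\Lambda_{bij}, \label{H}\\
(\nabla_uC)_{kikj}={}&\dot\Psi_{ij}+2\kappa\Psi_{ij}-2a_c\Lambda_{cij}. \label{uC}
\end{align}

Let $\Delta_{bcij}$ be formed from the last three indices of $\Theta$ in the same way that $\Lambda_{cij}$ is formed from $\Phi$ in (\ref{Lambda}). Take any matrix $\mu$ and put $G=\mu^TX$. The terms of $\mu_{bc}\Delta_{bcij}$ that are algebraic in $X$ are the symmetric part of
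\begin{align}
-Z\,\tr G+G^TZ-2AG+G(3A-\half w)+G\,\tr Z+G_{bc}W_{bicj}.
\end{align}
The antisymmetric part of $G$ drops out, and what remains is $\LL(G^{\rm sym})$. Therefore
\begin{align}
\mu_{bc}\Delta_{bcij}=\mu_{bc}D_b\Lambda_{cij}+\LL(G^{\rm sym})-\half(\mu\cdot Y)\Psi+\tfrac14[Y^T\mu-\mu^TY,\Psi]. \label{Delta}
\end{align}

The Bianchi identity and its contraction give
\begin{align}
\nabla_\ell C_{kikj}-\nabla_kC_{\ell ikj}+\nabla_iC_{\ell kkj}&=0,\nonumber\\
\nabla_\ell C_{kikj}+\nabla_kC_{\ell ikj}+2\nabla_cC_{cikj}&=0 .
\end{align}
Adding them, and using $C_{\ell kkj}=-2C_{cjck}$, we get $\nabla_\ell C_{kikj}=\Delta_{ccij}$. We now write $\ell=k+2u$ and apply (\ref{uC}), and (\ref{Delta}) with $\mu=1$. The result is (\ref{hier}) for $m=0$, with the source (\ref{Sigma0}).

\section{The Second Level of the Hierarchy}

We take the $kikj$ component of (\ref{wave}), with $\Box=\nabla_\ell\nabla_k+\nabla_c\nabla_c+\half[\nabla_k,\nabla_\ell]$.

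In $\nabla_\ell\nabla_kC$ we write $\ell=k+2u$ and use (\ref{conn}). The terms containing $a$ involve $\nabla_kC_{cikj}=H_{cij}-H_{icj}$ and $\nabla_kC_{kukj}=-H_{ccj}$. Hence
\begin{align}
\nabla_\ell\nabla_kC_{kikj}=\Psi_2+2\dot\Psi_1+6\kappa\Psi_1+6a_cH_{cij}-4a_cH_{(ij)c}+4a_{(i}H_{|c|j)c}.
\end{align}
The transverse derivatives give
\begin{align}
\nabla_c\nabla_cC_{kikj}=D_cH_{cij}+2X_{bc}\Delta_{bcij}+\half(\tr X)\Delta_{ccij}+\half(\tr Y)\Psi_1 .
\end{align}
The operator $\half[\nabla_k,\nabla_\ell]$ acts on each slot, by $k\to\Phi_ce_c+(\tr Z)k$ and $e_i\to-2A_{ic}e_c-\half\Phi_i\ell$. We have omitted a multiple of $k$ in the second rule, since it does not contribute. Thus
\begin{align}
\half[\nabla_k,\nabla_\ell]C_{kikj}=2(\tr Z)\Psi+2[\Psi,A]-2\Phi_c\Lambda_{cij}.
\end{align}
The three terms of $Q_{kikj}$ are, in order,
\begin{align}
&\Phi_{bci}\Phi_{bcj}-2\Phi_i\Phi_j+2\Psi Z+2Z^T\Psi,\nonumber\\
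&2\Psi_{bc}W_{ibjc}-4\Phi_c\Phi_{c(ij)}+2(\tr Z)\Psi,\nonumber\\
&-2\Phi_{ibc}\Phi_{jcb}-2\Phi_i\Phi_j+4[\Psi,A].
\end{align}
Their parts linear in $\Psi$ add up to $2\LL(\Psi)$. Collecting all contributions, and using (\ref{Delta}) with $\mu=X$, we obtain the exact source
\begin{align}
-\Sigma_1={}&(D_c+6a_c)H_{cij}-4a_cH_{(ij)c}+4a_{(i}H_{|c|j)c}+2X_{bc}D_b\Lambda_{cij}\nonumber\\
&+\Phi_{bci}\Phi_{bcj}-2\Phi_{ibc}\Phi_{jcb}-6\Phi_c\Lambda_{cij}+2\LL(X^TX+\Psi)+2[\Psi,A]\nonumber\\
&+(2\,\tr Z-X\cdot Y)\Psi+\half[Y^TX-X^TY,\Psi]+\half(\tr X)\Delta_{ccij}+\half(\tr Y)\Psi_1 .
\end{align}
The last line is of fifth order. The fourth order part of the first two lines gives (\ref{Psi14}).

\section{The Vorticity Identity}

Let $\mathcal G_{ij}=D_{(i}a_{j)}+a_ia_j$. The Ricci identity on the wall gives
\begin{align}
\dot\K=\mathcal G-\K^2-\Omega^2-E,\qquad \dot\Omega=F-\{\K,\Omega\},\qquad D_{[i}\Omega_{jc]}=a_{[i}\Omega_{jc]}. \label{kin}
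\end{align}
For a scalar $\phi$ and a transverse vector $v$ it gives
\begin{align}
[D_c,D_i]\phi&=2\Omega_{ci}\dot\phi,\nonumber\\
[D_c,D_i]v_j&=2\Omega_{ci}\dot v_j+(\R_{cijb}-U_{cj}U_{ib}+U_{ij}U_{cb})v_b. \label{comm}
\end{align}
The scalar relation, applied to $\ln p$, gives the estimate for $F$ in (\ref{Xi}).

The last identity in (\ref{kin}) turns $\Phi^\Omega$ into
\begin{align}
\Phi^\Omega_{ijc}&=(D_c+a_c)\Omega_{ij}-a_i\Omega_{jc}+a_j\Omega_{ic},\nonumber\\
\Lambda^\Omega_{cij}&=(D+2a)_{(i}\Omega_{|c|j)}+\delta_{c(i}(D_b+2a_b)\Omega_{|b|j)}.
\end{align}
Applying $D_c+4a_c$ and collecting the derivatives of $V$, we get
\begin{align}
(D_c+4a_c)\Lambda^\Omega_{cij}=2(D+3a)_{(i}V_{j)}+[D_c,D_{(i}]\Omega_{|c|j)}-[\mathcal G,\Omega]-3\{F,\Omega\}.
\end{align}
By (\ref{comm}) and $\R_{cicj}=(\R^\perp+E)_{ij}$, the commutator is
\begin{align}
[D_c,D_{(i}]\Omega_{|c|j)}={}&-\{\Omega,\dot\Omega\}+\half[\R^\perp+E+\K^2,\Omega]+\tfrac32\{\K,\Omega^2\}+\Omega\K\Omega\nonumber\\
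&+|\Omega|^2\K-\theta\left(\Omega^2+\half[\K,\Omega]\right).
\end{align}
We eliminate $\mathcal G$ and $\dot\Omega$ with (\ref{kin}). The commutators with $\Omega$, other than the one multiplying $\theta$, then combine into
\begin{align}
\half[M+[\Omega,\K],\Omega]=\half[M,\Omega]+\Omega\K\Omega-\half\{\K,\Omega^2\}.
\end{align}
Adding the remaining terms gives (\ref{vort}).

\end{document}
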